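\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Existence of Spin Kerov Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumoto proved that the normalized spin character of a cycle is a polynomial in the even free cumulants of the double diagram of a strict partition. We give a short proof from classical facts on Schur $Q$-functions. The character and the cumulant are residues of two products with the same leading terms, and one expansion in powers of $z(z-1)$ compares them. The argument also sharpens the degree bound and shows that the coefficients are integers.
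\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kerov polynomials}

Let $\mathrm{Ch}_r(\mu)$ be the normalized irreducible character of a symmetric group, indexed by a partition $\mu$ and evaluated on an $r$-cycle. Kerov's character formula writes it as a universal polynomial in the free cumulants $R_2(\mu),\dots,R_{r+1}(\mu)$ of the Young diagram of $\mu$. The coefficients are integers by Biane \cite{Biane}, and they are nonnegative by F\'eray \cite{Feray}. This note concerns the spin version of the formula, found by Matsumoto \cite{Matsumoto}.

\subsection{Spin representations}

A partition is \emph{strict} if its parts are distinct, and \emph{odd} if its parts are odd. The spin characters of symmetric groups are encoded by the integers $X^\lambda_\rho$ in the expansion $p_\rho=\sum_\lambda X^\lambda_\rho P_\lambda$ of an odd power sum in Schur $P$-functions. Write $x^{\downarrow r}=x(x-1)\cdots(x-r+1)$. For odd $r$ and a strict partition $\lambda$ of $n$, Ivanov's normalized spin character \cite{Ivanov2004} is
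\[
\fp_r(\lambda)=n^{\downarrow r}\,\frac{X^\lambda_{(r,1^{n-r})}}{X^\lambda_{(1^n)}}\quad\text{if } r\le n,
\qquad \fp_r(\lambda)=0\quad\text{if } r>n.
\]
The \emph{double} $D(\lambda)$ is the Young diagram with $\ell(\lambda)$ diagonal boxes, the $i$-th of which has $\lambda_i$ boxes to its right and $\lambda_i-1$ boxes below it. Following \cite{Matsumoto}, put
\[
\fR_{2k}(\lambda)=\tfrac12R_{2k}(D(\lambda)),\qquad k=1,2,\dots.
\]

\subsection{Results}

We give the variable $\fR_{2j}$ the \emph{weight} $2j$.

\begin{Theorem}\label{thm:main}
For every $k\ge1$ there is a polynomial $K^{\mathrm{spin}}_{2k-1}$ with rational coefficients, of the form
\[
K^{\mathrm{spin}}_{2k-1}=\fR_{2k}+(\text{a polynomial in $\fR_2,\dots,\fR_{2k-2}$ of weight at most $2k-2$}),
\]
such that $\fp_{2k-1}(\lambda)=K^{\mathrm{spin}}_{2k-1}(\fR_2(\lambda),\fR_4(\lambda),\dots,\fR_{2k}(\lambda))$ for every strict partition $\lambda$.
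\end{Theorem}

Matsumoto's theorem \cite[Theorem~1.4]{Matsumoto} is this statement with ``degree'' in place of ``weight'', where $\deg\fR_{2j}=2j-1$. Since the degree of a monomial is at most its weight, Theorem~\ref{thm:main} contains it.

Matsumoto also conjectured that the coefficients are nonnegative integers \cite[Conjecture~1.6]{Matsumoto}. A few more lines give the arithmetic half of this conjecture. We do not address nonnegativity.

\begin{Theorem}\label{thm:int}
The coefficients of $K^{\mathrm{spin}}_{2k-1}$ are integers.
\end{Theorem}

\subsection{Discussion and outline}

The proof in \cite{Matsumoto} shows that $\fp_{2k-1}$ and $\fR_{2k}$ are symmetric functions of $\lambda$ with the same leading term. For $\fp_{2k-1}$ this is quoted from Ivanov's work. For $\fR_{2k}$ it is obtained by following degrees through super power sums, moments of the Rayleigh measure, moments of the transition measure, and free cumulants. Our proof replaces both halves by a direct comparison of two residues, and it uses no result of \cite{Matsumoto}. Apart from Lagrange inversion, it quotes only two textbook identities, \eqref{eq:Q} and \eqref{eq:square} below.

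Several ideas come from earlier work. For ordinary characters, comparing Frobenius' residue formula with the Lagrange formula for free cumulants is Okounkov's idea, presented in \cite{Biane}. Residue formulas also appear in \cite{Matsumoto}, where they serve to compute examples. A formula equivalent to the character formula in Proposition~\ref{prop:res} is due to Ivanov \cite[Proposition~3.3]{Ivanov2006}. Our derivation of it combines Frobenius' classical computation with the use of \eqref{eq:square} by Matsumoto and \'Sniady \cite{MS}, who proved that $\mathrm{Ch}_r(D(\lambda))=2\fp_r(\lambda)$ for odd $r$. The quadratic variable in Proposition~\ref{prop:H} was used for strict partitions by Petrov \cite{Petrov}; see also \cite{Hora}.

The identity of \cite{MS} and Kerov's formula do not by themselves give Theorem~\ref{thm:main}, because the odd cumulants of $D(\lambda)$ do not vanish. Our contribution is to carry out Okounkov's comparison in Petrov's variable, where only even weights exist and the odd cumulants never appear. We have not found this argument, or Theorem~\ref{thm:int}, in the literature.

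Section~\ref{sec:prelim} collects the classical facts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:int} in Section~\ref{sec:int}.

\section{Preliminary}\label{sec:prelim}

All functions of $z$ are expanded at $z=\infty$, and $[z^m]f$ is the coefficient of $z^m$ in $f$. If $f$ is rational, then $[z^{-1}]f$ is the sum of its residues at its finite poles.

\subsection{Transition measures and free cumulants}

The \emph{content} of the box in row $i$ and column $j$ is $j-i$. For a partition $\mu$, put
\[
H_\mu(z)=\frac{\prod_x(z-x)}{\prod_y(z-y)},
\]
where $x$ and $y$ run over the contents of the addable and the removable boxes of $\mu$, respectively. By definition, $G=1/H_\mu$ is the Cauchy transform of Kerov's transition measure, and the free cumulants are the coefficients of its compositional inverse $w^{-1}+\sum_{j\ge1}R_j(\mu)w^{j-1}$. Lagrange inversion gives the standard formula \cite{Biane}
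\begin{equation}\label{eq:lagrange}
R_{r+1}(\mu)=-\frac1r\,[z^{-1}]\,H_\mu(z)^r,\qquad r\ge1.
\end{equation}

\begin{Lemma}\label{lem:strips}
Split the boxes of $\mu$ into groups so that the contents in each group are consecutive integers $a,a+1,\dots,b$, each taken once. Then
\[
H_\mu(z)=z\prod_{\text{groups}}\frac{(z-a+1)(z-b-1)}{(z-a)(z-b)}.
\]
\end{Lemma}

\begin{proof}
We have $H_\varnothing(z)=z$. Adding a box of content $c$ turns an addable box into a removable one. At each of the contents $c\pm1$, it either creates an addable box or destroys a removable one. So it multiplies $H_\mu$ by $(z-c+1)(z-c-1)/(z-c)^2$. These factors telescope over each group.
\end{proof}

\subsection{Schur $Q$-functions}

We use the coordinates $t_r=2p_r/r$ for odd $r$. Define $q_m$ by
\[
\sum_{m}q_mx^m=\exp(t_1x+t_3x^3+t_5x^5+\cdots),
\]
so that $q_m=0$ for $m<0$ and $\partial q_m/\partial t_r=q_{m-r}$.

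Let $\lambda$ be a strict partition of $n$ and let $Q_\lambda=2^{\ell(\lambda)}P_\lambda$. By orthogonality, the definition of $X^\lambda_\rho$ is equivalent to
\begin{equation}\label{eq:Q}
Q_\lambda=\sum_{\rho=(1^{m_1}3^{m_3}\cdots)}X^\lambda_\rho\,\frac{t_1^{m_1}}{m_1!}\frac{t_3^{m_3}}{m_3!}\cdots,
\end{equation}
summed over the odd partitions of $n$ \cite[III.7--8]{Mac}. If $\mu=D(\lambda)$ has $N$ rows, then \cite[III.8, Example~10]{Mac}
\begin{equation}\label{eq:square}
\det(q_{\mu_i-i+j})_{1\le i,j\le N}=2^{-\ell(\lambda)}Q_\lambda^2.
\end{equation}

\section{Spin Kerov polynomials}\label{sec:main}

In this section $\lambda$ is a strict partition and $H=H_{D(\lambda)}$. We apply Lemma~\ref{lem:strips} twice, first to the diagonal hooks of $D(\lambda)$ and then to its rows.

\subsection{Double diagrams}

Put $u=z(z-1)$ and $\psi_j(z)=zu^{-j}$.

\begin{Proposition}\label{prop:H}
There are rational numbers $h_j=h_j(\lambda)$, with $h_0=1$, such that
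\begin{equation}\label{eq:H}
H(z)=\sum_{j\ge0}h_j\,\psi_j(z).
\end{equation}
\end{Proposition}

\begin{proof}
The $i$-th diagonal hook of $D(\lambda)$ has contents $1-\lambda_i,\dots,\lambda_i$. Hence
\begin{equation}\label{eq:hooks}
\frac{H(z)}z=\prod_i\frac{(z+\lambda_i)(z-\lambda_i-1)}{(z+\lambda_i-1)(z-\lambda_i)}
=\prod_i\frac{u-\lambda_i(\lambda_i+1)}{u-\lambda_i(\lambda_i-1)},
\end{equation}
which is a power series in $u^{-1}$ with constant term $1$.
\end{proof}

\subsection{Spin characters}

For $r=2k-1$ and $\eps\in\{0,1\}$, define
\begin{equation}\label{eq:T}
T_k^\eps=-\frac1{2r}\,[z^{-1}]\prod_{i=0}^{r-1}H(z-\eps i).
\end{equation}

\begin{Proposition}\label{prop:res}
We have $\fR_{2k}(\lambda)=T_k^0$ and $\fp_{2k-1}(\lambda)=T_k^1$.
\end{Proposition}

\begin{proof}
The first equality is \eqref{eq:lagrange}. For the second, evaluate functions of $t$ at the point $t_1=1$, $t_3=t_5=\dots=0$. By \eqref{eq:Q}, $\fp_r(\lambda)$ is the value of $\partial\log Q_\lambda/\partial t_r$ there. By \eqref{eq:square}, $2\fp_r(\lambda)$ is therefore the logarithmic derivative of
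\[
\det(q_{\beta_i-N+j})_{1\le i,j\le N},\qquad \beta_i=\mu_i+N-i,\quad \mu=D(\lambda).
\]
At our point $q_m=1/m!$, with $1/m!=0$ for $m<0$. For arbitrary integers $\beta_i$, the entries of the determinant are then $\beta_i^{\downarrow(N-j)}/\beta_i!$, so its value is $\prod_{i<j}(\beta_i-\beta_j)\prod_i(1/\beta_i!)$ by Vandermonde's formula. Differentiating the $i$-th row replaces $\beta_i$ by $\beta_i-r$. Thus
\begin{equation}\label{eq:frob}
2\fp_r(\lambda)=\sum_{i=1}^N\beta_i^{\downarrow r}\prod_{j\ne i}\frac{\beta_i-\beta_j-r}{\beta_i-\beta_j}.
\end{equation}

The $j$-th row of $\mu$ has contents $1-j,\dots,\mu_j-j$. With $w=z+N$, Lemma~\ref{lem:strips} gives
\[
H(z)=w\prod_{j=1}^N\frac{w-\beta_j-1}{w-\beta_j},
\qquad\text{hence}\qquad
\prod_{i=0}^{r-1}H(z-i)=w^{\downarrow r}\prod_{j=1}^N\frac{w-\beta_j-r}{w-\beta_j}.
\]
The residue of the last function at $w=\beta_i$ is $-r$ times the $i$-th term of \eqref{eq:frob}. Summing over $i$ gives $\fp_r(\lambda)=T_k^1$.
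\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $h_1,h_2,\dots$ as indeterminates, with $h_j$ of weight $2j$. Substituting \eqref{eq:H} in \eqref{eq:T} gives
\[
T_k^\eps=-\frac1{2r}\sum_{j_0,\dots,j_{r-1}\ge0}h_{j_0}\cdots h_{j_{r-1}}\;[z^{-1}]\prod_{i=0}^{r-1}\psi_{j_i}(z-\eps i).
\]
Let $J=j_0+\dots+j_{r-1}$. Since $\psi_j(z-\eps i)$ has leading term $z^{1-2j}$, the last product has leading term $z^{2(k-J)-1}$. Its coefficient of $z^{-1}$ is therefore $0$ if $J>k$ and $1$ if $J=k$, \emph{whatever the value of $\eps$}. We read off two facts.
\begin{enumerate}
\item[(a)] $T_k^1-T_k^0$ is a polynomial in $h_1,\dots,h_{k-1}$ of weight at most $2k-2$, because the terms with $J=k$ cancel.
\item[(b)] $T_k^0+\frac12h_k$ is a polynomial in $h_1,\dots,h_{k-1}$ of weight at most $2k$, because $h_k$ occurs only in the $r$ terms in which one index is $k$ and the others are $0$.
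\end{enumerate}
By (b) and induction on $j$, each $h_j$ is a polynomial in $T_1^0,\dots,T_j^0$ of weight at most $2j$, where $T_i^0$ has weight $2i$. Substituting in (a), we write $T_k^1-T_k^0$ as a polynomial in $T_1^0,\dots,T_{k-1}^0$ of weight at most $2k-2$. Its coefficients are rational and do not involve $\lambda$. Now set $h_j=h_j(\lambda)$ and apply Proposition~\ref{prop:res}.
\end{proof}

\begin{Example}
For $k=1,2$ the expansion reads
\[
\fp_1=\fR_2=-\tfrac12h_1,\qquad
\fR_4=-\tfrac12(h_2+h_1^2+h_1),\qquad
\fp_3=-\tfrac12(h_2+h_1^2+2h_1).
\]
So $\fp_3=\fR_4+\fR_2$, in agreement with \cite[Example~1.5]{Matsumoto}.
\end{Example}

\section{Integrality of the coefficients}\label{sec:int}

Put $h_j=-2\eta_j$ for $j\ge1$, and regard the $\eta_j$ as indeterminates.

\begin{Lemma}\label{lem:int}
Both $T_k^0$ and $T_k^1$ belong to $\mathbb{Z}[\eta_1,\dots,\eta_k]$.
\end{Lemma}

\begin{proof}
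The series $H$ lies in the ring $\mathbb{Z}[\eta_1,\eta_2,\dots]((z^{-1}))$, which is stable under differentiation and under integer shifts of $z$. Let $f_\eps(z)$ be the product in \eqref{eq:T}. Since $r$ is odd, it suffices to show that $[z^{-1}]f_\eps$ is divisible by $2$ and by $r$.

Modulo $2$ we have $H(z)\equiv z$. So $f_\eps$ is congruent to a polynomial, and $[z^{-1}]f_\eps$ is divisible by $2$.

For every Laurent series $f$ in $z^{-1}$,
\[
[z^{-1}]f=-[z^{-2}]f'(z)=[z^{-2}]\bigl(f(z-1)-f(z)\bigr).
\]
Now $f_0'=rH^{r-1}H'$ is divisible by $r$. So is
\[
f_1(z-1)-f_1(z)=\bigl(H(z-r)-H(z)\bigr)\prod_{i=1}^{r-1}H(z-i),
\]
because $(z-r)^m\equiv z^m\pmod r$ for every integer $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
By Lemma~\ref{lem:int} and (b), we have $T_j^0-\eta_j\in\mathbb{Z}[\eta_1,\dots,\eta_{j-1}]$ for every $j$. Hence $T_1^0,\dots,T_k^0$ are algebraically independent generators of the ring $\mathbb{Z}[\eta_1,\dots,\eta_k]$. This ring contains $T_k^1$, so the polynomial constructed in Section~\ref{sec:main} has integer coefficients.
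\end{proof}

\begin{Remark}
The polynomial in Theorem~\ref{thm:main} is unique, so it is the same as Matsumoto's. Indeed, by \eqref{eq:hooks}, the coefficient of $u^{-j}$ in $\log(H(z)/z)$ is $-2\sum_i\lambda_i^{2j-1}$ plus a linear combination of lower odd power sums of $\lambda$. Together with (b), this shows that $\fR_2,\dots,\fR_{2k}$ generate the same algebra of functions as $p_1,p_3,\dots,p_{2k-1}$. These power sums are algebraically independent on strict partitions, because their Jacobian in $k$ variables is nonzero and the strict partitions with $k$ parts are Zariski dense in $\mathbb{Q}^k$. Hence $\fR_2,\dots,\fR_{2k}$ are algebraically independent too.
\end{Remark}

\end{document}
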